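# Non-spherical instability of thermodynamically stable $f(R)$-AdS black holes in grand canonical ensemble

Claude

*Autonomous unpublished manuscript*

**Abstract.** The charged $f(R)$-AdS black holes with a conformally invariant Maxwell field in $n=4p$ dimensions are usually judged stable from their specific heat, electrical permittivity and Gibbs free energy. We show that these tests fail for every $n\ge 8$. Locally, we derive the action for coupled scalar-type gravitational and electromagnetic perturbations. When the electric energy is positive, every black hole colder than a fixed fraction of the neutral temperature has an exponentially growing non-spherical mode, whatever its radius and the function $f$. The fraction tends to one as $n\to\infty$, and in this limit we find the critical charge exactly. Globally, at low temperature and nonzero potential, neither thermal AdS nor any black hole of the family minimizes the free energy. The thermodynamical curvatures are finite on the unstable black holes.

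## I. Introduction

The thermodynamics of AdS black holes describes the phases of a dual field theory. The Hawking-Page transition [1] and its charged version [2] are the basic examples. Both are found by comparing spherically symmetric solutions, which is reliable only if less symmetric configurations have higher free energy.

In $f(R)$ gravity, charged black holes of constant curvature exist when the stress tensor is traceless. Using the conformally invariant Maxwell field [3], Sheykhi constructed them in $n=4p$ dimensions [4]. Their phase transitions were studied in Refs. [5, 6]. Zhang [7] treated the grand canonical ensemble through examples with $n=4$ and $n=8$. He concluded that the RN-AdS like black holes (odd $p$) have a Hawking-Page transition at small potential, and are stable and preferred at large potential. He also found a stable range of SAdS like black holes (even $p$), and showed that the thermodynamical extrinsic curvature follows the sign of the specific heat near its divergences.

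These studies vary only the entropy and the charge. Coupled perturbations are understood for the linear Maxwell field [8, 9] and for nonlinear electrodynamics in four dimensions [10]. For higher-dimensional power-Maxwell black holes, the work we know concerns additional scalar fields [11]. Non-spherical instabilities are known for charged de Sitter black holes [12] and for theories with Chern-Simons couplings [13]. Here we find one that needs neither ingredient and no extra field. We use Bartnik's quasi-spherical gauge [14], the relation between stability and the second variation of the mass [15], and the near-horizon scaling argument of Ref. [16].

The paper is organized as follows. Sec. II reviews the solutions and Sec. III derives the perturbation action. Sec. IV treats local and global stability, and Sec. V discusses thermodynamical geometry. Sec. VI concludes. The large-$n$ estimates are proved in the Appendix.

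## II. Review of $n$-dimensional $f(R)$ black holes

The action is
$$
I=\frac1{16\pi}\int d^nx\sqrt{-g}\,\big[R+f(R)+\eta\,(-F_{\mu\nu}F^{\mu\nu})^p\big],\qquad n=4p,\quad \eta=\pm1 .
$$
The electric energy is positive for $\eta=+1$. Refs. [4, 5, 7] take $\eta=(-1)^{p+1}$, so their RN-AdS like black holes ($n=4,12,20,\dots$) have $\eta=+1$ and their SAdS like ones have $\eta=-1$. We allow both signs for every $p$.

Let $R_0=-n(n-1)/l^2$ satisfy $2bR_0=n[R_0+f(R_0)]$, with $b=1+f'(R_0)>0$. The stress tensor is traceless. Hence every solution of Einstein's equations with $\Lambda=(n-2)R_0/2n$ and Newton constant $1/b$ has $R=R_0$ and solves the $f(R)$ equations. We work in this sector, so an instability found in it is present for every $f$.

Put $m=n-2$, $a=n-3$, $L=r_+^2/l^2$ and $B=1+L$. With $r$ and $t$ in units of the horizon radius $r_+$, the solution is
$$
ds^2=-Ndt^2+\frac{dr^2}{N}+r^2d\Omega_m^2,\qquad N=1+Lr^2-\frac{B+q}{r^{a}}+\frac{q}{r^{m}}. \tag{1}
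$$
The dimensionless charge parameter is $q=\eta(2\Phi^2)^p/(2b\,r_+^{2p-2})$, where $\Phi$ is the difference of $A_t$ between infinity and the horizon. With $\Omega$ the volume of the unit $m$-sphere,
$$
M=\frac{b\Omega\, m\,r_+^a(B+q)}{16\pi},\quad S=\frac{b\Omega r_+^m}{4},\quad \Phi Q=\frac{b\Omega\, n\,r_+^a q}{16\pi},\quad T=\frac{q_e-q}{4\pi r_+}. \tag{2}
$$
Here $q_e=a+(m+1)L$ is the extremal value of $q$. The neutral black hole of the same radius has temperature
$$
T_0=\frac{q_e}{4\pi r_+}\ \ge\ T_{\min}=\frac{\sqrt{(n-1)(n-3)}}{2\pi l},
$$
so $T/T_0=1-q/q_e$.

## III. Non-spherical perturbations

In this section $\eta=+1$ and $0<q<q_e$. A prime denotes $\partial_x$ with $x=\ln r$, and a dot denotes $\partial_t$. Brackets $\langle\cdot\rangle$ denote the average over the unit sphere, whose metric is $\gamma$.

Let $Y$ be a real harmonic of degree $\ell\ge2$ with $\langle Y^2\rangle=1$ and $\nabla^2Y=-\lambda Y$, where $\lambda=\ell(\ell+a)$. Define
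$$
\rho=\frac\lambda m,\quad h=2(\rho-1),\quad A=\frac{mah}2,\quad W=\frac{nq}{r^m},\quad H=2\rho+N'-2N .
$$
Eq. (1) gives
$$
H'+aH=W+ah,\qquad r^aH=H_++h(r^a-1)+nq\Big(1-\frac1r\Big), \tag{3}
$$
where $H_+=2\rho+q_e-q$. In particular $H>0$.

We describe the electromagnetic field by the conserved displacement $D^{\mu\nu}\propto(-F^2)^{p-1}F^{\mu\nu}$, of magnitude $D$. The Legendre-transformed Lagrangian is $R-U(D)$, with $U-2\Lambda\propto D^{1+2/m}$. On the background, $r^2D\,dU/dD=W$.

### A. Potential energy

For $\ell\ge2$, spatial diffeomorphisms remove the perturbation of the angular metric algebraically, so no equation is lost by writing the spatial metric as
$$
g=r^2\big[w^{-1}dx^2+\gamma(d\vartheta+\beta\,dx,\,d\vartheta+\beta\,dx)\big].
$$
Put $J=-\nabla\!\cdot\!\beta/m$ and $\mathcal N=w(1+J)^2$. Let $\Sigma$ be the trace-free symmetric part of $\nabla\beta$. The spheres have mean curvature $m\sqrt{\mathcal N}/r$, and the Gauss and Riccati equations give
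$$
r^2R_g=ma+\nabla^2\ln w-\tfrac12|\nabla\ln w|^2-w|\Sigma|^2-m(m+1)\mathcal N-\frac{m(\mathcal N'-2\mathcal N-\beta\!\cdot\!\nabla\mathcal N)}{1+J}. \tag{4}
$$
Since $\langle J\rangle=0$ and $\langle\beta\!\cdot\!\nabla\mathcal N\rangle=m\langle J\mathcal N\rangle$, we have the exact identity
$$
r^2\langle(1+J)R_g\rangle=\frac{m}{r^a}\big[r^a(1-\langle\mathcal N\rangle)\big]'-m\langle J\mathcal N\rangle+\big\langle(1+J)\big(\nabla^2\ln w-\tfrac12|\nabla\ln w|^2-w|\Sigma|^2\big)\big\rangle. \tag{5}
$$

Now take $\mathcal N=N+ZY$ and $\beta=j\nabla Y/\rho$, so that $J=jY$ and $\langle|\Sigma|^2\rangle=Aj^2/\rho$. Let the radial flux density be proportional to $1+\sigma Y$. Let the shift vector be, up to sign, $(k+\psi)Y\partial_x+\psi\nabla Y/\rho$. Flux conservation fixes the other components of $D^{\mu\nu}$. To second order, with $D_0$ the background value,
$$
\frac{D^2}{D_0^2}=(1+\sigma Y)^2+\frac{|\nabla Y|^2}{\lambda^2}\Big[N(\sigma'+mj)^2-\frac{r^2}{N}(\dot\sigma-m\psi)^2\Big]. \tag{6}
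$$

Write the product of the lapse and the volume element as $r^{m+1}(1+J)(1+\alpha Y)$. Then $\alpha$ imposes the linearized constraint $\delta R_g=\delta U$, which reads
$$
Hj=Z'+(a+\rho/N)Z+W\sigma/m .
$$
By Eqs. (5) and (6), the quadratic potential energy is $\int r^a\mathcal V_0\,dx$, where
$$
\mathcal V_0=\frac{AN}{\rho}j^2+\frac{\lambda Z^2}{2N^2}-\Big(\frac\lambda N-m\Big)jZ+W\Big[j\sigma+\frac{\sigma^2}{m}+\frac{N(\sigma'+mj)^2}{2\lambda}\Big].
$$

Introduce
$$
X=\frac ZH,\quad \Psi=\sigma+mX,\quad P=\frac{2AX+W\Psi}{mH},\quad \Gamma_1=X'+P,\quad \Gamma_2=\Psi'+mP .
$$
By Eq. (3), the constraint becomes $j=\Gamma_1+\rho X/N$. Also $\Gamma_2=\sigma'+m\Gamma_1$. Substitution, using Eq. (3) and $(r^aW)'=-r^aW$, gives
$$
\mathcal V_0=\mathcal V+r^{-a}\Big\{r^a\Big[AX^2-\tfrac12\Big(\frac\lambda N-m\Big)HX^2+WX\Psi-\tfrac12mWX^2\Big]\Big\}',
$$
where
$$
\mathcal V=\frac N\rho\Big[A\Gamma_1^2+\frac{W}{2m}\Gamma_2^2\Big]+mHP^2+\frac Wm\Psi^2-(n-4)AX^2 . \tag{7}
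$$

### B. Kinetic energy

In an orthonormal frame, the sum of $\dot g$ and the Lie derivative of $g$ along the shift has radial component $2k_1Y$ and mixed components $\sqrt N e\nabla Y$. Its angular part is $2kY\gamma+2\psi(\nabla\nabla Y+\rho Y\gamma)/\rho$. Here
$$
e=\frac{\dot j+\psi'}\rho+\frac{k+\psi}N,\qquad k_1=k'+\rho e-\frac{\dot Z+H(k+\psi)}{2N}.
$$
The ADM kinetic term is therefore
$$
\frac{r^{m+1}}N\Big[\frac A\rho\psi^2+\frac\lambda2Ne^2-mak^2-2mkk_1\Big]\simeq r^{m+1}\Big[\frac{A\psi^2}{\rho N}+\frac\lambda2\Big(e-\frac{2k}N\Big)^2+\frac{mH\chi k}{N^2}\Big].
$$
Here $\chi=\dot X+\psi$, and $\simeq$ means equality up to a total derivative.

The constraint gives $\rho(e-k/N)=\chi'+\rho\chi/N+\dot P$. Eliminating $k$ by its algebraic equation and using Eq. (3), we obtain
$$
\frac{r^{m+1}}{\rho N}\Big[A(\chi-\dot X)^2+mH\chi\Big(\chi'+\frac{\rho\chi}N+\dot P\Big)-\frac{mH^2\chi^2}{2N}\Big]\simeq\frac{r^{m+1}}{\rho N}\Big[A\dot X^2+W\chi\dot\Psi-\frac m2W\chi^2\Big].
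$$
The last term of Eq. (6) adds $r^{m+1}W(\dot\Psi-m\chi)^2/(2m\rho N)$. Thus $\chi$ cancels, as the freedom to change the time slicing requires. Up to a positive constant, the Lagrangian is $\|(\dot X,\dot\Psi)\|^2-\mathcal Q$, with
$$
\|(X,\Psi)\|^2=\int_0^\infty\frac{r^{m+1}}{\rho N}\Big[AX^2+\frac W{2m}\Psi^2\Big]dx,\qquad \mathcal Q=\int_0^\infty r^a\mathcal V\,dx. \tag{8}
$$
For $n=4$, Eq. (7) is a sum of squares, in agreement with the known stability of RN-AdS black holes [9]. For $n=4$ and $q=L=0$, the variable $rX$ obeys the Zerilli equation. For $n\ge8$ the last term of Eq. (7) is negative.

### C. Instability criterion

As trial functions we take smooth $X$ of compact support in $1<r<\infty$, and $\Psi$ smooth in $1/r$ and vanishing near the horizon. The closure of $\mathcal Q$ defines a self-adjoint operator. Its natural boundary condition, $N\Gamma_2/r\to0$, makes the tangential electric field vanish at infinity. This is the fixed-potential condition of the grand canonical ensemble.

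The negative term in $\mathcal Q$ is relatively compact. Near the horizon its ratio to the norm density is $O(N)$. At large $r$ one has $\Gamma_1=r^{-a}(r^aX)'+O(r^{-a})X+O(r^{-m})\Psi$, so Hardy's inequality bounds $\int r^{a+2}X^2dx$ by the positive terms and the norm. Rellich's theorem covers the region in between.

The negative spectrum is therefore discrete, and *an exponentially growing mode exists if and only if $\mathcal Q<0$ for some trial function.*

## IV. Local and global stability of $f(R)$-AdS black holes

From now on $n\ge8$.

### A. Specific heat and electrical permittivity

By Eq. (2), the charge-dependent part of $M(S,Q)$ is a positive multiple of $\eta|Q|^{1+2/m}/r_+$. So $M_{QQ}$ has the sign of $\eta$.

For $\eta=-1$, no charged black hole is a local minimum of $M-TS-\Phi Q$. With $d$ the Hessian determinant of $M$, the response functions are $C_\Phi=TM_{QQ}/d$ and $\epsilon_T=M_{SS}/d$. Both are positive when $M_{SS}$, $M_{QQ}$ and $d$ are all negative. The SAdS like range found stable in Ref. [7] thus consists of saddle points.

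For $\eta=+1$, which we assume from here on, the Hessian is positive exactly when
$$
4\pi r_+^2\Big(\frac{\partial T}{\partial r_+}\Big)_\Phi=-a+(m+1)L+\frac m2q>0. \tag{9}
$$
Every black hole with $2\le q<q_e$ therefore passes all local thermodynamical tests.

### B. Instability at low temperature

At $q=q_e$ we have $N=\kappa(r-1)^2+\cdots$, where $\kappa=\frac12[ma+(m+1)(m+2)L]$. On the horizon, $H=2\rho$ and $W=2\kappa+2a$.

Take $(X,\Psi)=(X_0,\Psi_0)\,\delta^{-1/2}\varphi\big((r-1)/\delta\big)$, with $\varphi\in C_c^\infty(0,\infty)$ and $\int\varphi^2=1$. The Hardy constant is sharp, so $\int s^2\varphi_s^2\,ds$ can be taken arbitrarily close to $1/4$. As $\delta\to0$, $\rho\mathcal Q$ tends to a quadratic form in $(\sqrt A X_0,\sqrt{W/2m}\,\Psi_0)$. Its matrix is arbitrarily close to
$$
\mathcal M=\begin{pmatrix}\lambda-2a+\kappa/4&\sqrt{2AW/m}\\ \sqrt{2AW/m}&W+2\rho+\kappa/4\end{pmatrix}.
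$$
With $v=\lambda/\kappa$ and $m\ge6$,
$$
\frac{\det\mathcal M}{\kappa^2}=\frac{2v^2}m-\Big(\frac74-\frac9{2m}\Big)v+\frac9{16}-\frac{2av}\kappa\ \le\ \frac13\Big(v-\frac34\Big)\Big(v-\frac94\Big). \tag{10}
$$
This is negative for $1\le v\le2$, which means that the AdS$_2$ Breitenlohner-Freedman bound is violated. Such a multipole always exists. Indeed $\kappa\ge ma/2\ge2(m+1)$, the eigenvalue for $\ell=2$, and consecutive eigenvalues with $\ell\ge2$ have ratio below $2$.

To pass to $T>0$, consider the compact set
$$
(1/\kappa,\ v,\ T/T_0)\in[0,2/(ma)]\times[1,2]\times[0,1/2],
$$
which includes the limit of infinite radius. The functions $N,W,H,A,\rho$, divided by $\kappa$, depend continuously on these parameters, and $H/\kappa$ stays positive. So $\mathcal Q/\kappa$ is continuous for each fixed compactly supported trial function. By Eq. (10), each point with $T=0$ has a neighborhood in which some such function gives $\mathcal Q<0$. Finitely many neighborhoods cover the face $T=0$, and we obtain the following.

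**Result 1.** *For each $n=4p\ge8$ there is $\zeta_n>0$, depending only on $n$, such that every black hole with $\eta=+1$ and $0<T<\zeta_nT_0$ has an exponentially growing mode with $\ell\ge2$. These black holes satisfy $q>2$, so they are locally thermodynamically stable.*

The trial functions have compact support, so the instability is also present when the boundary charge density is fixed instead of the potential.

### C. Critical charge in large dimensions

For functions of $z=1/r$, define
$$
E_\rho[\sigma]=\int_0^1\big[(z^2+L)\sigma_z^2+2\rho\sigma^2\big]dz,\qquad e_\ell=\min_{\sigma(1)=1}E_\ell[\sigma].
$$
Let $\omega>0$ solve $\omega(\omega+1)=2\ell$. The minimizer is proportional to $\phi(z)={}_2F_1\big(-\frac\omega2,\frac{\omega+1}2;\frac12;-\frac{z^2}L\big)$, and $e_\ell=B\,\phi_z(1)/\phi(1)$. Set
$$
q_c(L)=\min_{\ell\ge2,\ e_\ell<\ell}\ \frac{(\ell-1+L)\,e_\ell}{\ell-e_\ell}. \tag{11}
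$$

**Result 2.** *Fix $L>0$ and $\epsilon>0$. For all sufficiently large $n$:*

1. *every black hole with $q_c+\epsilon\le q<q_e$ has a growing mode;*
2. *if $0<q\le q_c-\epsilon$, then $\mathcal Q\ge0$ for every $\ell\ge2$.*

*Moreover, Result 1 holds with $\zeta_n=1-11/(n-3)$ for all sufficiently large $n$.*

The proof is in the Appendix. In terms of temperature, the threshold is
$$
\frac{T_c}{T_0}=1-\frac{q_c(L)}{(1+L)\,n}+o(1/n).
$$
Since $q_e$ grows like $n$, almost the whole range of $q$ is unstable in high dimensions.

For $L=0$ the minimizer is $z^\omega$. Then $e_\ell=\omega$, and the fraction in Eq. (11) equals $\omega+2$. Since $e_\ell$ increases with $L$, the minimum in Eq. (11) is attained, and
$$
q_c(L)\ \ge\ \lim_{L\to0}q_c(L)=\frac{3+\sqrt{17}}2 . \tag{12}
$$
Small black holes first become unstable at $\ell=2$.

As a check, continue formally to $\ell\to0$, where $e_\ell\to2\ell$. The fraction in Eq. (11) becomes $2(1-L)$, which is the large-$n$ boundary of the thermodynamical condition (9).

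### D. Gibbs free energy and global stability

Minimizing $M-TS-\Phi Q$ over $Q$ gives
$$
G(r_+)=\frac{b\Omega}{16\pi}\Big[m\,r_+^a\Big(1+\frac{r_+^2}{l^2}\Big)-4\pi Tr_+^m-\frac{(2\Phi^2)^p}{b}r_+^{m/2}\Big].
$$
For $n\ge8$ we have $m/2<a$. If $\Phi\ne0$, then $G$ is negative at small $r_+$ and tends to $+\infty$ at large $r_+$. So some black hole has lower free energy than thermal AdS at every temperature, and the Hawking-Page transition of $n=4$ does not persist. (Transitions between black holes at fixed potential were found for power-Maxwell fields in Ref. [17].)

The preferred black hole need not be the equilibrium state either. Take a compactly supported trial function with $\mathcal Q<0$. Set $\mathcal N=\bar{\mathcal N}(x)+\varepsilon ZY$, perturb the flux by $\varepsilon\sigma Y$, and let $\beta$ be the gradient determined by an unknown function $J$ of zero mean.

By Eq. (4), the exact time-symmetric constraint $R_g=U$ contains no $x$-derivative of $J$. On each sphere it is an elliptic equation for the pair $(J,\bar{\mathcal N}')$. Its linearization is $-m$ on $\bar{\mathcal N}'$ and $mH>0$ on each harmonic of $J$ with $\ell\ge1$, so it is invertible. The implicit function theorem gives $J$ and $\bar{\mathcal N}'$ as smooth functions of $(x,\bar{\mathcal N},\varepsilon)$. We integrate the resulting ordinary differential equation for $\bar{\mathcal N}$ across the support.

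The data so obtained are unchanged near the horizon. Beyond the support they are of the form (1), with the same charge and a different mass. Eq. (5) gives
$$
\Delta M=\frac{b\Omega r_+^a}{16\pi}\,\varepsilon^2\mathcal Q+O(\varepsilon^3)<0,\qquad \Delta S=\Delta Q=0 .
$$
All spheres outside the horizon have positive mean curvature, so the horizon remains outermost.

By Result 1, this applies to every black hole with $T<\zeta_nT_{\min}$. At any other fixed $T$, the condition $T\ge\zeta_nT_0$ confines $r_+$ to a compact interval, and then $q<q_e$ bounds $\Phi$. We conclude the following.

**Result 3.** *Let $n\ge8$, $\eta=+1$ and $\Phi\neq0$. Suppose that $0<T<\zeta_nT_{\min}$, or that $T>0$ is arbitrary and $|\Phi|$ is large enough. Then every black hole (1) at $(T,\Phi)$ is dynamically unstable. There are smooth non-spherical initial data whose value of $M-TS-\Phi Q$ is below that of thermal AdS and of all these black holes.*

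For $n=12,20,\dots$, the large-potential phase found stable in Ref. [7] is therefore unstable.

## V. Thermodynamical extrinsic curvature and stability

With $\bar M=M-Q\Phi$, the Quevedo metric [18] used in Ref. [7] is
$$
-ST\big(\bar M_{SS}\,dS^2+\bar M_{\Phi\Phi}\,d\Phi^2\big),\qquad \bar M_{SS}=\frac T{C_\Phi},\quad \bar M_{\Phi\Phi}=-\frac1{M_{QQ}} .
$$
By Eq. (9), it is smooth and nondegenerate for $2\le q<q_e$. Its intrinsic curvature and the extrinsic curvature [19] of the constant-$\Phi$ lines are finite there, and the specific heat neither vanishes nor diverges.

This region contains all the unstable black holes of Result 1. By Eq. (12), it also contains the onset of the instability at large $n$. The onset is therefore neither a type-one nor a type-two transition in the sense of Ref. [7], and neither curvature diverges at it.

## VI. Conclusion

For $n\ge8$, thermodynamical quantities do not decide the stability of $f(R)$-AdS black holes. With negative electric energy, the charged black holes are never local minima of the free energy. With positive electric energy, all sufficiently cold ones have growing non-spherical modes, even when they are locally stable and globally preferred within the spherical family. At large $n$ the threshold is given by Eq. (11).

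Three questions remain open. We have not computed $\zeta_n$ for moderate $n$ such as $8$ or $12$. The stability statement in Result 2 covers only scalar-type modes with $\ell\ge2$ and $\delta R=0$. We have not determined the end point of the instability.

## Appendix: Proof of Result 2

### 1. Instability

Let $\mathfrak b=(A+\frac m2W+\frac m2H)X^2+W\sigma X$. Eq. (3) gives
$$
\mathcal V=-\frac{(r^a\mathfrak b)'}{r^a}+\frac N\rho\Big[A\Gamma_1^2+\frac{W\Gamma_2^2}{2m}\Big]+\Gamma_1\big[(2A+mW+mH)X+W\sigma\big]+W\sigma'X+\frac{W\sigma^2}m, \tag{A1}
$$
$$
(r^aHX^2)'=2r^aHX\Gamma_1-\frac2mr^a\Big[\Big(A+\frac m2W\Big)X^2+W\sigma X\Big]. \tag{A2}
$$

Let $\tau=\rho/B$ lie in a fixed compact subset of $(0,\infty)$. Fix $\sigma$ smooth in $z$, with $|\sigma|\le1$ and $\sigma(1)=1$. Define $X$ by $\Gamma_1=-\tau X$ and $X(1)=-\xi/m$, where $0\le\xi\le1$.

Then $\Pi=r^aHX$ obeys $\Pi'=-\tau\Pi-nq\sigma/(mr)$, so $m|\Pi|\le H_++nq(1-1/r)$. Using Eq. (3) and $q<q_e\le(m+1)B$, we find
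$$
|\Pi|\le C(B+q),\qquad m|X|\le\min(1,Cm^2r^{-a}),\qquad \int r|X|\,dx\le\frac{C\ln m}{m^2}.
$$
The constant $C$ depends only on $\sigma$ and the range of $\tau$.

This pair is a limit of trial functions as far as the value of $\mathcal Q$ is concerned. A logarithmic cutoff at the horizon costs arbitrarily little because $N$ vanishes there. The same is true of a cutoff of $X=O(r^{-a})$ at infinity.

Write $\mathcal E$ for any quantity of order $(B+q)\ln m/m$, and note that $N\le1+Lr^2\le Br^2$. We evaluate the integral of Eq. (A1) in four parts.

- The horizon term is $\mathfrak b(1)=(\rho-1+\frac q2+\frac B2)\xi^2-q\xi+\mathcal E$.
- Every bulk term that contains $X$ together with $W$ or $H$ is $\mathcal E$, by the bounds above.
- The terms containing only $\sigma$ give at most $qE_\rho[\sigma]/2\rho+\mathcal E$.
- The remaining terms are at most $\tau\int r^aAX^2(r^2-2)\,dx$. Eq. (A2) gives $\int r^aAX^2dx=\frac12B\xi^2+\mathcal E$. On $x\le6\ln m/a$ we have $r^2-1=O(\ln m/m)$, and the rest of the range contributes $O(Bm^{-3})$. So these terms are at most $-\frac12\rho\xi^2+\mathcal E$.

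Adding the parts and choosing $\xi=q/(\rho-1+L+q)$,
$$
\mathcal Q\le\frac q2\Big[\frac{E_\rho[\sigma]}\rho-\frac q{\rho-1+L+q}\Big]+\mathcal E. \tag{A3}
$$

For part 1, take the $\ell$ attaining the minimum in Eq. (11) and its minimizer $\sigma$, which satisfies $0<\sigma\le1$. As $m\to\infty$, $\rho\to\ell$. The bracket is then below a negative constant, uniformly for $q\ge q_c+\epsilon$, while $\mathcal E/q\to0$. Hence $\mathcal Q<0$.

For the value of $\zeta_n$, choose $\ell$ with $10\le\tau\le20$ and take $\sigma=z^4$, which can also be cut off at infinity. Then $E_\rho/\rho\le16/(7\tau)+2/9$. For $q\ge11B$, the second fraction in Eq. (A3) is at least $11/(\tau+12)$. The convex function $(\tau+12)[16/(7\tau)+2/9]$ is below $10.8$ at both endpoints. So $\mathcal Q<0$ for large $m$, uniformly in $L$. Finally, $T<[1-11/(n-3)]T_0$ implies $q>11B$, because $q_e\ge aB$.

### 2. Stability

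Let $0<q\le q_c-\epsilon$ and let $m$ be large. The positive constants $c$ and $C$ now depend only on $L$.

Put $\Delta=H+aN$ and $\theta=aN/\Delta$. Add the total derivative $r^{-a}(r^aA\theta X^2)'$ to $\mathcal V$. Using Eq. (3) and $N'=H+2N-2\rho$, and dropping the positive term $W^2\Psi^2/mH$, we get $\mathcal Q\ge\mathcal G+\mathcal F+\mathcal C$, where
$$
\mathcal G=\int r^aA\Big[\frac N\rho\hat\Gamma^2+\Xi X^2\Big]dx,\qquad \mathcal F=\int r^aW\Big[\frac{N\Gamma_2^2}{2\lambda}+\frac{\Psi^2}m\Big]dx,
$$
$$
\mathcal C=\int\frac{2r^aA(2-\theta)W}{mH}X\sigma\,dx,\qquad \hat\Gamma=\Gamma_1+\frac{a\rho X}\Delta,
$$
$$
\Xi=1+\frac{a\big[(\rho-2)(2H+aN)+N(2H-W)\big]}{\Delta^2}+\frac{2(2-\theta)W}H .
$$
Since $aN/\Delta^2\le1/4H$ and $\rho>2$, we have $\Xi\ge1+a(\rho-2)/\Delta$.

**Step 1: only bounded $\ell$ can be unstable.** Put $y=ax$. Eqs. (1) and (3) give
$$
N\ge cr^2\min(1,y),\qquad r^aH\ge he^y+\frac m2,\qquad cm\le\Delta\le C(m+\rho)r^2 .
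$$
It follows that $a\rho/\Delta\le C\Xi$ and $\Xi\ge c\,m\rho/[(m+\rho)r^2]$.

We have $\sigma'=\Gamma_2-m\hat\Gamma+ma\rho X/\Delta$ and $\sigma=\Psi-mX$. When weighted as in $\mathcal F$, the squares of the terms in $\hat\Gamma$ and $X$ are at most $CmW/A\le Cr^{-m}$ times the integrand of $\mathcal G$. Therefore
$$
\frac q\rho\hat E\le C(\mathcal G+\mathcal F),\qquad \hat E=\int_0^1\big(Nz^2\sigma_z^2+2\rho\sigma^2\big)dz. \tag{A4}
$$
The one-dimensional Sobolev inequality gives $\sigma^2\le C\rho^{-1/2}\hat E$ for $y\ge1$. Integrating inward from $y=1$ gives $\sigma^2\le C[\rho^{-1/2}+m^{-1}\ln(1/y)]\hat E$ for $y<1$.

The Cauchy-Schwarz inequality yields
$$
\mathcal C^2\le C\,\mathcal G\,\frac{q^2}\rho\int_0^\infty\nu\,\sigma^2dy,\qquad \nu=\frac{h(h+m/2)e^y}{(he^y+m/2)^2}. \tag{A5}
$$
Here $\nu\le1$ and $\int\nu\,dy=1$. Hence $\mathcal C^2\le Cq(\rho^{-1/2}+m^{-1})(\mathcal G+\mathcal F)^2$.

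Suppose that $\mathcal Q<0$ along a sequence $m\to\infty$. Then $\rho$ is bounded and $q$ is bounded away from zero. Passing to a subsequence, we may assume that $\ell$ is fixed and $q$ converges to a positive limit, still called $q$. Normalize $\mathcal G+\mathcal F=1$, so that $\mathcal C<-1$.

**Step 2: the limit.** By Eq. (A4), a subsequence of $\sigma$, restricted to $y\ge1$, converges uniformly and weakly in $H^1$ to some $\sigma_\infty\in H^1(0,1)$. On compact subsets of $z<1$ the corrections of relative size $r^{-m}$ vanish. With $\sigma_*=\sigma_\infty(1)$, this gives
$$
\liminf\mathcal F\ge\frac q{2\ell}E_\ell[\sigma_\infty]\ge\frac{q\,e_\ell}{2\ell}\sigma_*^2 .
$$

Now put $u=he^y/(mB)$ and consider a layer $\delta\le u\le1/\delta$. On it $r\to1$, $N\to B$, $\theta\to1$ and $\sigma\to\sigma_*$, while
$$
\frac{r^aH}m\to B(1+u),\qquad \Xi\to\frac{B+\ell-2}B+\frac{2q}{B(1+u)} .
$$
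For $\Pi=r^aHX$ we have $r^aAX^2dx=[1+o(1)]\,\Pi^2du/[2B(1+u)^2]$, so $\Pi$ is bounded in $L^2(du)$ on the layer. Moreover,
$$
\Pi'=r^aH\hat\Gamma-\frac{a\rho\,\Pi}\Delta-\frac{r^aW\sigma}m .
$$
The layer has length $O(1/m)$ in $x$. Each term on the right integrates over it to $O(1/m)$, the first by Cauchy-Schwarz against $\mathcal G$. Along a diagonal subsequence, $\Pi$ therefore tends to a constant $B\xi$ on every layer.

Letting $\delta\to0$, we obtain
$$
\liminf\mathcal G\ge\tfrac12(\ell-1+L+q)\,\xi^2,\qquad \mathcal C\to q\,\xi\sigma_*\int_0^\infty\frac{du}{(1+u)^2}=q\,\xi\sigma_* .
$$
The part of $\mathcal C$ outside the layer is $O(\sqrt\delta)+o(1)$ by Eq. (A5) and the bounds on $\sigma$, since $\nu$ has mass $O(\delta)+o(1)$ there.

Thus $q\xi\sigma_*\le-1$, and
$$
\tfrac12(\ell-1+L+q)\xi^2+q\,\xi\sigma_*+\frac{q\,e_\ell}{2\ell}\sigma_*^2\le0 .
$$
This form is not positive definite, so $q(\ell-e_\ell)\ge(\ell-1+L)e_\ell$. That means $e_\ell<\ell$ and $q\ge q_c$, a contradiction. Part 2 follows.
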